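\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{lem}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\theoremstyle{remark}
\newtheorem{uw}[tw]{Remark}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\mathrm{O}^{+}}
\newcommand{\Om}{\mathrm{O}^{-}}
\newcommand{\No}{\mathrm{N}}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}

\begin{document}

\title{Roots of multitwists on nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parlak and Stukow classified up to conjugacy the roots of a Dehn twist about a nonseparating circle in a closed nonorientable surface. We extend their classification to all roots of all products of powers of twists about disjoint circles. As an application, we describe the degrees of roots of $t_c^\ell$ when $c$ is separating or has connected nonorientable complement. In the latter case we compute the maximal degree for every even $\ell$, and for $\ell=1$ we raise the lower bound on the maximal degree in $\MM(N_{g+2})$ from $\frac16g$ to $\frac{45}{257}g$. No constant larger than $\frac{45}{256}$ is possible.
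\end{abstract}

\maketitle

\section{Introduction}
Let $N_g$ denote the closed nonorientable surface of genus $g\geq3$, and let $\MM(N_g)$ be its group of isotopy classes of homeomorphisms. A \emph{multitwist} is a nontrivial product of powers of Dehn twists about disjoint two-sided circles. We call $h$ a \emph{root of degree $n\geq1$} of $T$ if $h^n=T$.

On orientable surfaces, the first roots of a twist about a nonseparating circle were found by Margalit and Schleimer \cite{MS}, and such roots were classified by McCullough and Rajeevsarathy \cite{MR} and by Monden \cite{Mo}. Separating circles, powers of a twist and multitwists were treated in \cite{R1,R2,RV,KR}. Complete conjugacy invariants for the roots of multitwists on orientable surfaces are due to Matsumoto and Montesinos \cite{MM}, who added the action on the dual graph to the invariants of Nielsen. On nonorientable surfaces, Parlak and Stukow \cite[Theorem 3.1]{PS} classified the roots of a single twist $t_c$ about a nonseparating circle. Their proof depends on the fact that these roots have odd degree. Our goal is to remove the restrictions on the circle, on the exponent and on the number of circles. A root may then have even degree, permute the circles, exchange their sides and act by reflections on the complement.

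In Section \ref{sec:pre} we reduce the problem to periodic maps (Proposition \ref{prop:red}). We then show that an isomorphism between the invariants of two cyclic covers, including a prescribed matching of the marked points, always comes from a homeomorphism (Proposition \ref{prop:loc}). This is what allows the pieces of a root to be put together. It refines the classification of periodic maps due to Nielsen \cite{Ni} and Yokoyama \cite{Yo}; see also Costa \cite{Co}. The invariants $\sigma$ and $\kappa$ used below are adapted from that theory.

In Section \ref{sec:data} we prove the main result: the conjugacy classes of roots of any multitwist correspond to equivalence classes of explicit finite data sets (Theorem \ref{tw:main}). Unlike in \cite{MM} and \cite{PS}, rotation angles and the action on the dual graph no longer suffice, even for one twist (Remark \ref{uw:ex}).

In Section \ref{sec:deg} we obtain criteria for the existence of a root of degree $n$ of $t_c^\ell$ (Theorems \ref{tw:A} and \ref{tw:sep}). For nonseparating $c$ and large genus, such a root exists exactly when $n$ is odd or $\ell$ is even (Corollary \ref{wn:large}).

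In Section \ref{sec:max} we consider the maximal degree when $N_{g+2}\setminus c$ is connected and nonorientable. We determine it for all even $\ell$ (Theorem \ref{tw:pow}). For $\ell=1$ we replace the bound $\frac16g$ of \cite[Theorem 4.1]{PS} by $\frac{45}{257}g$ (Theorem \ref{tw:257}). The best constant is therefore between $\frac{45}{257}$ and $\frac{45}{256}$; we do not determine it exactly. We also show that no constant above $\frac3{14}$ works for all large $g$ (Theorem \ref{tw:314}).

\section{Preliminaries}\label{sec:pre}
We use without comment that a periodic homeomorphism of a surface preserves a conformal structure, so that the stabilizer of a point acts near it by rotations or by a single reflection.

\subsection*{Nodal surfaces}
Write a multitwist as $T=\prod_{c\in C}t_c^{\ell_c}$, where the circles of $C$ are disjoint, pairwise nonisotopic, and bound neither disks nor M\"obius strips. Choose the directions of the twists so that all $\ell_c>0$. Take disjoint annular neighbourhoods $A_c=[0,1]\times\rr/\zz$ with coordinates in which
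\[t_c(s,u)=(s,u-s).\]
Remove the open annuli and cap off with disks. This gives a closed, possibly disconnected surface $F$. The centres of the disks are the \emph{nodes}, and they form a set $P$. We denote by $p,\bar p$ the two nodes coming from one circle $c$, and give both the \emph{weight} $\ell_p=\ell_c$. Each component of $F\setminus P$ has negative Euler characteristic.

Orient the disk at $s=0$ by increasing $u$, and the disk at $s=1$ by decreasing $u$. This rule is symmetric, because the substitution $(s,u)\mapsto(1-s,-u)$ preserves the formula for $t_c$. We write $(s,u)_p$ for the one of these two coordinate systems in which the disk of $p$ is attached at $s=0$.

We call $F$, with its nodes, their pairing, weights and local orientations, the \emph{nodal surface} of $T$. Isomorphisms of nodal surfaces are homeomorphisms preserving all this structure. Let $\MM(F)$ be the group of automorphisms of $F$ up to isotopy relative to $P$.

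The \emph{shape} of $F$, or of $T$, consists of the set $P$ with its pairing, weights and partition according to components, together with the following information about each component $F_0$: the number $\chi(F_0\setminus P)$, whether $F_0$ is orientable and, if so, the signs comparing the local orientations of its nodes with an orientation of $F_0$. These signs are taken up to a common factor. By the classification of surfaces, the shape determines $F$ up to isomorphism, and hence $T$ up to conjugacy.

\begin{lem}\label{lem:seq}
The centralizer $Z(T)$ of $T$ fits into an exact sequence
\[1\to\zz^C\to Z(T)\to\MM(F)\to1.\]
The twists $t_c$ form a basis of the kernel, which $Z(T)$ permutes by conjugation.
\end{lem}
\begin{proof}
The orientation-preserving lift of $T$ to the orientable double cover is $\prod t_{c^+}^{\ell_c}t_{c^-}^{-\ell_c}$, where $c^\pm$ are the lifts of $c$, labelled according to the orientation of $A_c$. These lifts are essential and pairwise nonisotopic, since all complementary pieces have negative Euler characteristic. On an orientable surface a multitwist determines its circles and exponents \cite[Section 3.3]{FM}. Hence the twists $t_c$ are independent, and $T$ determines the weighted oriented annuli up to isotopy (compare \cite{St}). So $Z(T)$ is the stabilizer of this system of annuli, and the sequence is the usual one obtained by cutting and capping (\cite[Section 3.6]{FM}, \cite{Sz}).
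\end{proof}

\begin{lem}\label{lem:real}
An element of $\MM(F)$ of order dividing $n$ is represented by an automorphism $f$ with $f^n=\mathrm{id}$. Isotopic periodic automorphisms of $F$ are conjugate by an automorphism.
\end{lem}
\begin{proof}
By Nielsen realization, a mapping class of finite order of a punctured surface of negative Euler characteristic is represented by a homeomorphism of the same order, with no assumption on orientations \cite{Ke,CX}. Applying this to the first return map of one component in each cycle gives the first assertion.

Let $f,f'$ be isotopic and periodic, and choose conformal structures $J,J'$ which they preserve. There is a unique extremal quasiconformal map $\psi\colon(F,J)\to(F,J')$ isotopic to the identity relative to $P$. This is Teichm\"uller's theorem; on a nonorientable component it is applied to the double cover, where uniqueness makes the extremal map descend (see \cite[Section 4]{CX}). The map $f'\psi f^{-1}$ is extremal in the same class, so it equals $\psi$.
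\end{proof}

For a periodic automorphism $f$ and a node $p$, let $m_p$ be the length of the orbit of $p$, and let $\theta_p\in\qq/\zz$ be the rotation number of $f^{m_p}$ at $p$. Consider the following condition in $\qq/\zz$:
\begin{equation}\label{eq:R}
\begin{cases}
\theta_p+\theta_{\bar p}=m_p\ell_p/n&\text{if $\bar p$ is not in the orbit of $p$,}\\
\theta_p=m_p\ell_p/(2n)&\text{if $\bar p$ is in the orbit of $p$.}
\end{cases}
\end{equation}

\begin{prop}\label{prop:red}
Conjugacy classes of roots of $T$ of degree $n$ correspond bijectively to conjugacy classes of automorphisms $f$ of $F$ such that $f^n=\mathrm{id}$ and \eqref{eq:R} holds at every node.
\end{prop}
\begin{proof}
All roots lie in $Z(T)$, and so does any element conjugating one root of degree $n$ to another. By the two lemmas, it suffices to fix $f$ with $f^n=\mathrm{id}$ and show that $f$ lifts to such a root exactly when \eqref{eq:R} holds, and that this root is unique up to conjugacy.

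After a conjugation, $f$ takes the disk of each node $p$ to that of $f(p)$ by $u\mapsto u+\alpha_p$, with $\alpha_p\in\rr$. Extend $f$ over the annuli by
\begin{equation}\label{eq:ext}
h(s,u)_p=\bigl(s,\;u+\alpha_p-s(\alpha_p+\alpha_{\bar p})\bigr)_{f(p)}.
\end{equation}
The formulas for $p$ and $\bar p$ agree, and changing the numbers $\alpha_p$ by integers gives all lifts of $f$ to $Z(T)$. The map $h^n$ is a product of twists, in which the circle of $p$ has exponent
\[\sum_{j=0}^{n-1}\bigl(\alpha_{f^j(p)}+\alpha_{f^j(\bar p)}\bigr)=\frac n{m_p}(\Theta_p+\Theta_{\bar p}).\]
Here $\Theta_p$ is the sum of $\alpha$ over the orbit of $p$. It can be any real representative of $\theta_p$, independently for different orbits. Thus we can arrange $h^n=T$ if and only if \eqref{eq:R} holds.

Suppose that $h$ and $yh$ are roots of degree $n$, where $y\in\zz^C$. Then $\sum_{j<n}f^jy=0$, so the coordinates of $y$ sum to zero on each $f$-orbit in $C$. Therefore $y=z-fz$ for some $z\in\zz^C$, and $yh=zhz^{-1}$.
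\end{proof}

\subsection*{Cyclic covers}
By a \emph{cyclic cover} we mean a triple $(V,\varphi,X)$, where $V$ is a closed connected surface, $\varphi$ is a homeomorphism of order $\nu\geq1$, and $X$ is a nonempty finite invariant set outside which $\langle\varphi\rangle$ acts freely. The points of $X$ carry $\varphi$-invariant local orientations. The \emph{type} is $\No$ if $V$ is nonorientable. Otherwise it is $\Op$ or $\Om$, according to whether $\varphi$ preserves or reverses orientation. In the last two types the local orientations give a function $\eps\colon X\to\{\pm1\}$, defined up to sign.

Let $\Sigma=V/\langle\varphi\rangle$ have genus $g_0$. Let $z_1,\dots,z_r\in\Sigma$ be the images of the orbits $X_1,\dots,X_r$ in $X$, and put $\Sigma^\circ=\Sigma\setminus\{z_1,\dots,z_r\}$. The cover is given by an epimorphism $\rho\colon H_1(\Sigma^\circ)\to\zz_\nu$, where $1$ corresponds to $\varphi$. The \emph{residue} of $X_i$ is $x_i=\rho(\gamma_i)$, where $\gamma_i$ is the positive loop around $z_i$. The orbit $X_i$ has $d_i=\gcd(x_i,\nu)$ points, and $\varphi^{d_i}$ has rotation number
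\begin{equation}\label{eq:theta}
\theta=\frac{y}{\nu/d_i},\qquad\text{where }\ y\cdot\frac{x_i}{d_i}\equiv1\pmod{\nu/d_i},
\end{equation}
at each of them.

In types $\Om$ and $\No$ the surface $\Sigma$ is nonorientable, so the points $z_i$ lie in a disk on which their local orientations agree. Let $\mu_1,\dots,\mu_{g_0}$ be suitably oriented cores of crosscaps in its complement, and let $\mu=\sum\mu_j$. Then $H_1(\Sigma^\circ)$ has generators $\gamma_i,\mu_j$ and the single relation $2\mu+\sum\gamma_i=0$. This group is torsion free, so the relation characterizes $\mu$. Put
\[\sigma=\rho(\mu),\qquad\delta=\gcd(\nu,\sigma,x_1,\dots,x_r).\]
If $g_0=2$, then $H_1(\Sigma^\circ)/\langle\mu,\gamma_1,\dots,\gamma_r\rangle$ is infinite cyclic with generator $\mu_1$. Hence $\kappa=\pm\rho(\mu_1)\bmod\delta$ is also well defined.

A \emph{local data set} on a finite set $X$ with a permutation $\varphi$ and orbits $X_1,\dots,X_r$, $r\geq1$, consists of a type, integers $\nu\geq1$ and $g_0\geq0$, and residues $x_i\in\zz_\nu$ with $|X_i|=\gcd(x_i,\nu)$, with the following further entries and conditions.
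\begin{itemize}
\item[(L1)] In type $\mathrm O^\pm$ there is a function $\eps\colon X\to\{\pm1\}$, given up to sign, such that $\eps\circ\varphi=\pm\eps$ respectively.
\item[(L2)] In type $\Op$ we have $\sum\eps(X_i)x_i=0$, and $\gcd(\nu,x_1,\dots,x_r)=1$ if $g_0=0$.
\item[(L3)] In types $\Om$ and $\No$ we have $g_0\geq1$, and there is an entry $\sigma\in\zz_\nu$ with $2\sigma+\sum x_i=0$. If $g_0=1$, then $\delta=1$. If $g_0=2$, there is an entry $\kappa\in\zz_\delta^\times/\{\pm1\}$.
\item[(L4)] In type $\Om$ the numbers $\nu,x_1,\dots,x_r,\sigma-g_0$ are all even. In type $\No$ they can all be even only if $g_0\geq3$.
\end{itemize}
An \emph{isomorphism} of local data sets is an equivariant bijection $X\to X'$ under which all entries agree.

\begin{prop}\label{prop:loc}\leavevmode
\begin{enumerate}
\item The invariants of a cyclic cover form a local data set, and every local data set arises in this way.
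\item Every isomorphism $\beta\colon X\to X'$ between the local data sets of two cyclic covers extends to an equivariant homeomorphism $V\to V'$ preserving the local orientations.
\end{enumerate}
\end{prop}
\begin{proof}
Let $w\colon H_1(\Sigma^\circ)\to\zz_2$ be the orientation character. The type is $\Om$ exactly when $\nu$ is even and $\rho\equiv w\pmod2$. Put $\tau=2$ in this case, and $\tau=1$ otherwise. Then $\rho(\ker w)=\tau\zz_\nu$. On any surface of finite type $\ker w$ is generated by two-sided circles; in the nonorientable case take $\gamma_i$, $2\mu_1$ and $\mu_1+\mu_j$.

(1) The conditions follow from the relation in $H_1(\Sigma^\circ)$, the surjectivity of $\rho$ and the description of type $\Om$. For (L4), note that if $g_0\leq2$ and the listed numbers are even, then all $\rho(\mu_j)$ must be odd.

Conversely, put $\rho(\gamma_i)=x_i$. In type $\Op$ orient the points $z_i$ according to $\eps$ and send the handle generators to $1$. In the other types let $(\rho(\mu_j))_j$ be $(\sigma)$ if $g_0=1$, and $(u,\sigma-u)$ with $u$ representing $\kappa$ if $g_0=2$. If $g_0\geq3$, take $(1,\dots,1,\sigma-g_0+1)$ in type $\Om$, and $(1,0,\dots,0,\sigma-1)$ in type $\No$. In each case $\rho$ is onto and the cover has the required invariants.

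(2) \emph{Step 1: matching the quotients.}
By the classification of surfaces, we may identify $\Sigma'$ with $\Sigma$ so that the locally oriented points $z_i$ correspond as $\beta$ prescribes. The epimorphisms $\rho,\rho'$ agree on all $\gamma_i$, and on $\mu$ when it is defined. We claim that they lie in one orbit of the group $\mathcal H$ of homeomorphisms fixing a neighbourhood of each $z_i$.

For an oriented and cooriented circle $e\subset\Sigma^\circ$, let $e^*\in H^1(\Sigma;\zz)$ be its dual class. The two twists about $e$ change $\rho$ into $\rho\pm\rho(e)e^*$.

If $\Sigma$ is a sphere or a projective plane, then $\rho=\rho'$. If it is a Klein bottle, we only need to adjust $\rho(\mu_1)$. The circle $e$ through both crosscaps has $\rho(e)=\sigma$ and $e^*(\mu_1)=\pm1$. Pushing it across $z_i$ preserves $e^*$ and changes $\rho(e)$ by $\pm x_i$. So twists change $\rho(\mu_1)$ by any multiple of $\delta$, and a crosscap slide changes its sign. Since $\kappa=\kappa'$, the claim follows.

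In the remaining cases $\Sigma^\circ$ contains a one-holed torus $Y$. Choose it so that $I=\rho(H_1(Y))$ is maximal. As $\mathrm{SL}_2(\zz)$ is transitive on generating pairs of a cyclic group, $Y$ contains circles $a,b$ meeting once such that $\rho(b)=0$ and $\rho(a)$ is any chosen generator of $I$. Let $e\subset\Sigma^\circ\setminus Y$ be a two-sided circle. A band sum $b'$ of $b$ and $e$ along an arc missing $a$ is two-sided, meets $a$ once, and has $\rho(b')=\pm\rho(e)$. A neighbourhood of $a\cup b'$ is a one-holed torus, so $\rho(e)\in I$ by maximality. It follows that $I=\tau\zz_\nu$, and we may take $\rho(a)=\tau$.

Do the same for $\rho'$. By the classification of surfaces, an element of $\mathcal H$ carries one pair of oriented circles to the other, possibly reversing $b$. So we may assume that
\[\rho(a)=\rho'(a)=\tau,\qquad\rho(b)=\rho'(b)=0.\]
Now $\rho'-\rho$ takes values in $\tau\zz_\nu$, and it factors through the free abelian group $H_1(\Sigma/Y)/\text{torsion}$. Thus it equals $\tau\lambda$ for some $\lambda\in H^1(\Sigma/Y;\zz)$. Such a class is a sum of classes $e^*$ with $e\subset\Sigma^\circ\setminus Y$.

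It remains to change $\rho$ into $\rho+\tau e^*$ for one such $e$; this does not affect the values on $a$ and $b$. Let $e'$ be a band sum of $a$ and $e$, so that these three circles bound a pair of pants in $\Sigma^\circ$. Keeping the orientation of $a$ and the coorientation of $e$, we can arrange that $[e']=[a]+[e]$ and $(e')^*=a^*+e^*$. The circles are disjoint, so twists about them add to $\rho$ any integer combination of
\[(\tau+\rho(e))(a^*+e^*),\qquad\rho(e)e^*,\qquad\tau a^*.\]
Since $\rho(e)\in\tau\zz_\nu$, one such combination is $\tau e^*$. This proves the claim.

\emph{Step 2: matching the points.}
The homeomorphism of Step 1 lifts to an equivariant one. So we may assume that the two covers are equal and that $\beta$ preserves each orbit. Then $\beta$ is an element of $B=\bigoplus_i\zz_{d_i}$, where the $i$th generator $\mathbf b_i$ acts as $\varphi$ on $X_i$. In type $\Om$ the map $\beta$ preserves all signs or reverses all of them, and after composing with $\varphi$ we may assume that it preserves them. Hence $\beta\in\tau B$ in every type. It suffices to realize each $\tau\mathbf b_i$.

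Let $W\subset\Sigma$ be a compact subsurface with $\partial W\subset\Sigma^\circ$, and let $u\in\zz_\nu$ be a multiple of $\rho(e)$ for every component $e$ of $\partial W$. Lifting the rotation flow of $e$ shows that $\varphi^u$ is equivariantly isotopic to the identity over $e$. So there is an equivariant homeomorphism which is $\varphi^u$ over $W$ and the identity outside the preimage of a small neighbourhood of $W$. It preserves the local orientations.

Join a two-sided circle $e\subset\Sigma^\circ$ to $z_i$ by an arc, and let $W$ be a regular neighbourhood of the union. It is an annulus with boundary values $\rho(e)$ and $\rho(e)\pm x_i$. Taking $u$ to be their product, we realize $\rho(e)^2\mathbf b_i$. If $\tau=1$, the values $\rho(e)$ generate $\zz_\nu$, hence so do their squares, and we are done.

If $\tau=2$, no odd prime factor of $\nu$ divides all these squares. Use in addition the one-sided circle $\mu_1$ in place of $e$. Then $W$ is a M\"obius strip with boundary value $2\rho(\mu_1)\pm x_i$, and we realize $2\rho(\mu_1)\mathbf b_i$. As $\rho(\mu_1)$ is odd, the realized elements generate a group containing $2\mathbf b_i$.
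\end{proof}

\section{Data sets of roots of multitwists}\label{sec:data}
A \emph{data set of degree $n$} consists of:
\begin{itemize}
\item a finite set $X=P\sqcup M\sqcup K$, whose elements are called \emph{nodes}, \emph{mirror points} and \emph{cone points} respectively, partitioned into \emph{blocks} $X_v$, each containing a node;
\item a pairing $p\leftrightarrow\bar p$ of the nodes, and positive integer weights $\ell_p=\ell_{\bar p}$;
\item a permutation $f$ of $X$ which permutes the blocks and preserves $P$, $M$, $K$, the pairing and the weights;
\item a local data set on each $(X_v,f^{k_v})$, where $k_v$ is the period of the block $X_v$, such that $f\colon X_v\to f(X_v)$ is an isomorphism of local data sets.
\end{itemize}
Write $\nu_v$ for the entry $\nu$ of $X_v$, and put $\omega_v=k_v\nu_v$. We require that
\begin{itemize}
\item[(D1)] each $\omega_v$ divides $n$, it is even if $X_v$ meets $M$, and cone points have nonzero residues;
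\item[(D2)] condition \eqref{eq:R} holds at every node, with $\theta_p$ given by \eqref{eq:theta}.
\end{itemize}

Let $\mathcal O\subset M\cup K$ be an $f$-orbit, with residue $x$. The \emph{reversal} of $\mathcal O$ replaces $x$ by $-x$, changes the sign of $\eps$ on $\mathcal O$, and replaces $\sigma$ by $\sigma+x$ in each block meeting $\mathcal O$ (whenever these entries are present). Two data sets are \emph{equivalent} if they become isomorphic after some reversals.

Let $r_v$ be the number of $f^{k_v}$-orbits in $X_v$, and let $\Sigma_v$ be the quotient surface given by its type and its entry $g_0$. Put
\[\chi_v=\nu_v\bigl(\chi(\Sigma_v)-r_v\bigr)+|K\cap X_v|.\]
The \emph{shape} of the data set has the given nodes, pairing and weights, and the following components.
\begin{itemize}
\item[(S1)] A block without mirror points forms a component with characteristic $\chi_v$. It is orientable, with signs $\eps$, unless the type is $\No$.
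\item[(S2)] A block with mirror points and even $\nu_v$ forms a component with characteristic $\chi_v$. It is orientable, with signs $\eps$, exactly when the type is $\Om$ and $\nu_v/2$ is odd.
\item[(S3)] A block with mirror points and odd $\nu_v$ forms one component together with its image under $j=f^{\omega_v/2}$, which is a different block. The characteristic is $2\chi_v$. The component is orientable exactly when the type is $\Op$, and its signs are then given by $\eps$ and the rule $\eps\circ j=-\eps$.
\end{itemize}

\begin{tw}\label{tw:main}
Let $T$ be any multitwist in $\MM(N_g)$, $g\geq3$, and let $n\geq1$. The conjugacy classes of roots of $T$ of degree $n$ correspond bijectively to the equivalence classes of data sets of degree $n$ whose shape is isomorphic to the shape of $T$.
\end{tw}
\begin{proof}
By Proposition \ref{prop:red}, we have to classify the pairs $(F,f)$ in which $F$ is a nodal surface of the given shape, $f^n=\mathrm{id}$, and \eqref{eq:R} holds.

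We first associate a data set to such a pair. For a component $F_0$, let $\omega$ be the least positive integer such that $f^\omega$ is the identity on $F_0$. The points of $F_0$ of smaller period form finitely many centres of rotation and finitely many disjoint circles, which we call \emph{ovals}. If there are ovals, then $\omega$ is even and $j=f^{\omega/2}$ is a reflection along each of them. Ovals contain no nodes, because $f$ preserves the local orientations.

Cut $F$ along all ovals. The group $\zz_\omega$ acts freely on the new boundary of the cycle of $F_0$. So we may cap off with disks and extend $f$ by rotations, obtaining a periodic map without ovals on a closed surface $\widehat F$. Let $M$ be the set of centres of the new disks, and let $K$ be the set of centres of rotation outside $P\cup M$. We recover $(F,f)$ by removing the open disks and identifying each boundary point $y$ with $j(y)$. In particular, if $F_0$ has ovals, then it gives rise to components $V$ and $j(V)$ of $\widehat F$, possibly equal, and to no others. Hence every component of $\widehat F$ contains a node.

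Choose $f$-invariant local orientations on $M\cup K$. Each component $V$ of $\widehat F$, with its first return map, is now a cyclic cover. Taking the intersections of $X=P\cup M\cup K$ with the components as blocks, we obtain a data set. Changing the chosen orientation along an orbit replaces $\gamma_i$ by $-\gamma_i$ and $\mu$ by $\mu+\gamma_i$, and does not affect $\delta$ or $\kappa$. This is a reversal, so the equivalence class depends only on the isomorphism class of $(F,f)$.

The Riemann--Hurwitz formula gives $\chi_v=\chi(V\setminus(P\cup M))$. If $V$ has mirror points, then $j(V)=V$ exactly when $\nu_v$ is even, and $F_0$ is orientable exactly when $V\cup j(V)$ has an orientation which $j$ reverses. These facts give (S1)--(S3). So the data set has the shape of $F$.

Conversely, start with a data set. In each cycle of blocks choose one block $X_v$, and realize it by a cyclic cover $(V,\varphi,X_v)$ using Proposition \ref{prop:loc}(1). Let $f$ permute $k_v$ copies of $V$ cyclically, with first return map $\varphi$. Remove an invariant family of small disks around the mirror points, and identify the boundary points by the free involution $f^{\omega_v/2}$. The result is a nodal surface with a periodic automorphism, whose ovals are exactly the glued circles. It has the given data set, and therefore the required shape. By (D1) and (D2) it satisfies $f^n=\mathrm{id}$ and \eqref{eq:R}.

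Finally, suppose that $(F,f)$ and $(F',f')$ have equivalent data sets. After changing the auxiliary orientations, there is an isomorphism $\beta\colon X\to X'$ of the data sets. By Proposition \ref{prop:loc}(2), it extends over one component in each cycle to a homeomorphism $\Psi$ intertwining the first return maps. Extend $\Psi$ to $\widehat F$ by the rule $\Psi f=f'\Psi$. Then $\Psi$ agrees with $\beta$ on all of $X$, so it preserves the pairing, the weights and the local orientations of the nodes.

We may assume that $\Psi$ takes the disks around $M$ to those around $M'$. Indeed, this can be achieved in the quotient by an isotopy fixing the marked points, and the isotopy lifts. Since the boundary identifications are given by powers of $f$ and $f'$, the map $\Psi$ induces an isomorphism $F\to F'$ conjugating $f$ to $f'$.
\end{proof}

\begin{uw}
The proof also applies to a compact nonorientable surface of negative Euler characteristic whose boundary is fixed pointwise. Treat a collar of each boundary component as an additional annulus, with the boundary at $s=1$. It contributes one unpaired node $p$, fixed by all isomorphisms. Its weight is the exponent of the boundary twist in $T$, which may be any integer. In \eqref{eq:ext} we put $\alpha_{\bar p}=0$, and \eqref{eq:R} becomes $\theta_p=\ell_p/n$ at this node. Nothing else changes.
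\end{uw}

We now spell out the case $T=t_c^\ell$, $\ell\geq1$. From here on we put
\[q=\frac{n}{\gcd(n,\ell)},\]
which is the order of $\ell/n$ in $\qq/\zz$. There are two nodes, hence at most two blocks. Condition (D2) takes one of the following forms, where $a,b$ are units modulo the corresponding denominators.
\begin{itemize}
\item[(a)] There is one block and the nodes are fixed. Their residues $a,b$ satisfy $(a^{-1}+b^{-1})/\nu=\ell/n$.
\item[(b)] There is one block and the nodes are exchanged. Then $\nu=2q$, and their residue $2a$ satisfies $a^{-1}/q=\ell/n$.
\item[(c)] There are two fixed blocks. The residues $a,b$ of the nodes satisfy $a^{-1}/\nu_1+b^{-1}/\nu_2=\ell/n$.
\item[(d)] There are two exchanged blocks. Then $\nu=q$, and the residue $a$ of the nodes satisfies $a^{-1}/q=\ell/n$.
\end{itemize}
The circle $c$ is nonseparating in (a) and (b), and separating in (c). In (d) it is nonseparating exactly when $q$ is odd and there are mirror points.

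In (b) and (d) we have $2q\mid n$ by (D1). In (a) we have $q\mid\nu$, and if $q$ is even, then $a^{-1}+b^{-1}$ is even and $2q\mid\nu\mid n$. Note that
\begin{equation}\label{eq:par}
2q\mid n\iff\text{$n$ and $\ell$ are both even}.
\end{equation}
Thus for $\ell=1$ and nonseparating $c$ only (a) occurs, with $\nu=n$ odd. There are then no mirror points, $\sigma$ is determined by the residues, and $\delta=1$. What remains is the classification of \cite[Theorem 3.1]{PS}, up to the sign convention for $b$.

\begin{uw}\label{uw:ex}
Neither $\sigma$ nor $\kappa$ can be omitted. Let $n\geq4$ be even, and let $c$ cut off a one-holed $N_n$. In (c), take $\nu_2=1$, and let the first block have type $\No$, $\nu_1=n$, $g_0=1$, a node of residue $1$ and a cone point of residue $-1$. The choices $\sigma=0$ and $\sigma=n/2$ are inequivalent, because the only possible reversal changes the residue $-1$. They give two nonconjugate roots of $t_c$ with the same quotient and rotation angles.

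Next, let $n\geq5$ be odd. Take one block of type $\No$ with $\nu=n$, $g_0=2$ and $\sigma=0$, consisting of two orbits of nodes of residue $0$ and weight $1$, paired with each other. Each $\kappa\in\zz_n^\times/\{\pm1\}$ gives a different conjugacy class of roots of degree $n$ of the same multitwist $t_{c_1}\cdots t_{c_n}$ in $\MM(N_{2n+2})$.
\end{uw}

\section{Degrees of roots of powers of Dehn twists}\label{sec:deg}
Let $\Gamma_\nu$ be the additive monoid generated by $\nu$ and the numbers $\nu-d$ with $d\mid\nu$. If $\nu'\mid\nu$, $d\mid\nu$ and $d'=\gcd(d,\nu')$, then
\[\nu-d=\bigl(\nu-\lcm(d,\nu')\bigr)+\frac d{d'}(\nu'-d').\]
Therefore
\begin{equation}\label{eq:inc}
\nu+\Gamma_\nu\subset\nu'+\Gamma_{\nu'}\qquad\text{whenever }\nu'\mid\nu.
\end{equation}
For a block, let $\eta$ be $2-\chi(\Sigma_v)$ plus the number of its orbits of mirror points. If it has $t$ orbits of nodes, and orbits of cone points of sizes $d_1,\dots,d_m$, then
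\begin{equation}\label{eq:chi}
-\chi_v=\nu(\eta+t-2)+\sum_{i=1}^m(\nu-d_i).
\end{equation}
If the corresponding component is nonorientable, then $\eta\geq1$.

\begin{tw}\label{tw:A}
Let $c$ be a two-sided circle in $N_{g+2}$, $g\geq1$, with connected nonorientable complement. Then $t_c^\ell$ has a root of degree $n$ if and only if at least one of the following holds:
\begin{enumerate}
\item $q$ is odd and $g\in q+\Gamma_q$;
\item $n$ and $\ell$ are even, and $g\in2q-d+\Gamma_{2q}$, where $d$ is $0$ or an odd divisor of $q$.
\end{enumerate}
A root exchanging the sides of $c$ exists exactly when (2) holds.
\end{tw}
\begin{proof}
The shape has one component, which is nonorientable with characteristic $-g$. In case (a), formula \eqref{eq:chi} gives $g\in\nu+\Gamma_\nu$. If $q$ is odd, then (1) follows from \eqref{eq:inc}. If $q$ is even, then $2q\mid\nu\mid n$, and (2) follows with $d=0$.

In cases (b) and (d), both $n$ and $\ell$ are even. With $k\in\{1,2\}$ the number of blocks, we have
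\[g=2q(\eta-1)+\sum(2q-kd_i),\qquad kd_i\mid2q.\]
This gives (2) unless $\eta=1$ and all $kd_i$ are even, so suppose that this happens. If $k=2$, there are mirror points, so $\Sigma_v$ is a sphere and the component is orientable by (S3). If $k=1$, then $\nu$ and the residues of all nodes and cone points are even. A sphere with one orbit of mirror points would violate (L2). So $\Sigma_v$ is a projective plane and there are no mirror points. By (L3) $\sigma$ is odd, and by (L4) the type is $\Om$. The component is again orientable. Both cases are contradictory.

Conversely, assume (1) and write $g=q\eta+\sum(q-d_i)$, with $\eta\geq1$ and proper divisors $d_i$ of $q$. Take a data set of form (a) and type $\No$, with $\nu=q$, $g_0=\eta$, cone residues $d_i$, and $a=b$ chosen so that $2a^{-1}/q=\ell/n$. As $q$ is odd, both $a$ and $\sigma$ exist.

Assume (2) and write $g=2q(\eta-1)+\sum(2q-d_i)$, with $\eta\geq1$ and proper divisors $d_i$ of $2q$, where $\eta\geq2$ or some $d_i$ is odd. Take a data set of form (b) and type $\Op$, with $g_0=0$, $\eps=1$, cone residues $d_i$ and $\eta$ orbits of mirror points. Choose their residues so that the total sum is zero, with one of them equal to $1$ if $\eta\geq2$. Then (L2) holds, and the component is nonorientable by (S2).
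\end{proof}

\begin{wn}\label{wn:large}
Fix $n,\ell\geq1$, and let $c$ be any nonseparating two-sided circle in $N_{g+2}$, $g\geq1$. If $n$ is even and $\ell$ is odd, then $t_c^\ell$ has no root of degree $n$. Otherwise it has one for all sufficiently large $g$.
\end{wn}
\begin{proof}
If $n$ is even and $\ell$ is odd, then $q$ is even, and \eqref{eq:par} excludes (a), (b) and (d). For nonorientable complement, existence follows from Theorem \ref{tw:A}, since $\Gamma_\nu$ contains $\nu$ and $\nu-1$.

Suppose that the complement is orientable, so that $g$ is even. If $q$ is odd and $g$ is large, then $t_c$ has a root $h$ of degree $q$ by \cite[Theorem 5.2]{PS}, and we take $h^{q\ell/n}$. If $q$ and $\ell$ are even, take form (b) and type $\Om$, with no mirror points, $m$ orbits of cone points of residue $2$, $\sigma=-a-m$ and $g_0\equiv m+1\pmod2$. As $a$ is odd, (L3) and (L4) hold, and the two nodes have opposite signs, as the shape requires. The values $g/2=q(g_0-1)+(q-1)m$ include the monoid generated by $2q$ and $2q-1$.
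\end{proof}

For a closed connected surface $V$, let $\Omega(V)$ be the set of orders of its periodic homeomorphisms which fix a point and the local orientation there. This set is closed under taking divisors. For orientable $V$ these maps are described in \cite{R1}, where roots of separating twists on orientable surfaces are classified.

\begin{tw}\label{tw:sep}
Let $c$ be a separating circle in $N_g$ bounding neither a disk nor a M\"obius strip, and let $F_1,F_2$ be its capped sides. Then $t_c^\ell$ has a root of degree $n$ if and only if $q=\nu_1\nu_2$ for some coprime $\nu_i\in\Omega(F_i)$. Moreover,
\[\Omega(N_k)=\{\nu\geq1: k-1\in\Gamma_\nu\}\qquad(k\geq2).\]
In particular, $t_c$ always has a root of degree $2$.
\end{tw}
\begin{proof}
In case (c) the number $q$ divides the least common multiple of an element of $\Omega(F_1)$ and an element of $\Omega(F_2)$, which gives the factorization. In case (d) we have $q\in\Omega(F_1)$. Conversely, a factorization gives $\ell/n=u_1/\nu_1+u_2/\nu_2$ with $\gcd(u_i,\nu_i)=1$. Suitable powers of the periodic maps of $F_i$ have these rotation numbers, and Proposition \ref{prop:red} applies.

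If $\nu\in\Omega(N_k)$, then \eqref{eq:chi} with $t=1$ gives $k-1=\nu(\eta-1)+\sum(\nu-d_i)$ with $\eta\geq1$. Every such expression is realized by a block with a node of residue $1$ and cone residues $d_i$. For odd $\nu$ take type $\No$ and $g_0=\eta$. For even $\nu$ take type $\Op$, $g_0=0$ and $\eta$ orbits of mirror points, with residues satisfying (L2). Finally, $\Gamma_2$ contains every nonnegative integer, and at least one $F_i$ is nonorientable.
\end{proof}

\section{Roots of maximal degree}\label{sec:max}
Let $c\subset N_{g+2}$ be as in Theorem \ref{tw:A}. Denote by $R_\ell(g)$ the maximal degree of a root of $t_c^\ell$, and put $R(g)=R_1(g)$.

\begin{tw}\label{tw:pow}
For all $g,\ell\geq1$,
\[R_\ell(g)=\begin{cases}
\ell g&\text{if $g$ is odd,}\\
\ell g/2&\text{if $g$ and $\ell$ are even,}\\
\ell R(g)&\text{if $\ell$ is odd.}
\end{cases}\]
\end{tw}
\begin{proof}
We have $n\leq q\ell$, and each condition of Theorem \ref{tw:A} gives $q\leq g$. Suppose that $g$ is even. In (1), $g-q$ is odd and $q$ is the only odd generator of $\Gamma_q$, so $g\geq2q$. In (2) with $d\neq0$, the number $g-(2q-d)$ is odd and all nonzero generators of $\Gamma_{2q}$ are at least $q$, so again $g\geq2q$. For $d=0$ this is clear. If $\ell$ is odd, only (1) can hold, and it gives $q\leq R(g)$.

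By the same theorem, the three bounds are attained by $n=q\ell$ with $q=g$, $g/2$ and $R(g)$ respectively.
\end{proof}

By Theorem \ref{tw:A}, or by \cite[Theorem 3.1]{PS}, $R(g)$ is the largest odd $n$ for which
\begin{equation}\label{eq:rep}
g=kn-d_1-\dots-d_m,\qquad 0\leq m<k,\quad d_i\mid n,
\end{equation}
with positive $d_i$. Parlak and Stukow proved that $R(g)>g/6$ and computed that $R(256)=45$ \cite[Theorem 4.1 and Remark 4.2]{PS}.

\begin{tw}\label{tw:257}
For every $g\geq1$ we have $R(g)>\frac{45}{257}g$. If the exponent of $2$ in $g$ is not congruent to $8$ modulo $48$, then $R(g)>\frac3{17}g>\frac{45}{256}g$.
\end{tw}
\begin{proof}
We may multiply $g$, $n$ and all $d_i$ in \eqref{eq:rep} by an odd number. So it suffices to treat $g=2^a$, and the case $a=0$ is trivial. The rows of the following table cover all $a\geq1$.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|c|l|}
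\hline
a&n&k&d_1,\dots,d_m\\ \hline\hline
1\bmod2&(g+1)/3&3&1\\ \hline
2\bmod4&(g+1)/5&5&1\\ \hline
4\bmod8&3(g+1)/17&6&n/3,\ 1\\ \hline
0\bmod24&3(g+6)/14&5&n/3,\ 3,\ 3\\ \hline
16\bmod24&3(g+2+D)/17&6&n/3,\ 1,\ 1,\ D\\ \hline
32\bmod48&3(g+4+E)/17&6&n/3,\ 1,\ 3,\ E\\ \hline
8\bmod48&45(g+1)/257&6&n/5,\ n/15,\ n/45,\ 1\\ \hline
\end{array}\]
The equality in \eqref{eq:rep} holds identically in each row. In the rows without $D$ or $E$, the number $n$ is an odd integer divisible by each $d_i$, by $2^j\equiv-1\pmod{2^j+1}$ and $2^3\equiv1\pmod7$. In the other two rows $g\equiv1\pmod{17}$, and we choose $D$ and $E$ as follows.

If $a=24i+16$, then $g=2y^3$ with $y=2^{8i+5}\equiv-2\pmod{17}$. Put $D=3(y+1)$. Then
\[n=D\cdot\frac{2y^2-2y+5}{17},\]
and both factors are odd integers. So $n$ is odd and divisible by $3$ and $D$.

If $a=48i+32$, then $g=4y^6$, again with $y=2^{8i+5}$. The integer $z=8(-16)^i$ satisfies $z^2=2y$ and $z\equiv8\pmod{17}$. Put
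\[E=y^2+y+1+z(y+1),\qquad E'=y^2+y+1-z(y+1).\]
These are the Aurifeuillean factors of $y^4-y^2+1=EE'$. They are odd, and they are positive because their sum and product are. Hence $E$ divides $g+4=4(y^2+1)EE'$. Moreover, $E\equiv-5\pmod{17}$, so $17E$ divides the odd number $g+4+E$. Thus $n$ is odd and divisible by $3$ and $E$.

In the last row $n>\frac{45}{257}g$, and in all others $n>\frac3{17}g$.
\end{proof}

Ten values of $g$ with $R(g)<g/4$ are listed in \cite[Remark 4.2]{PS}. There are in fact infinitely many.

\begin{tw}\label{tw:314}
If $g=4^l$ with $l\geq2$, then $R(g)<g/4$. Along the sequence $g=4^{j!}$ the ratio $R(g)/g$ tends to $3/14$.
\end{tw}
\begin{proof}
In \eqref{eq:rep} we may assume that all $d_i$ are proper divisors. Since $g$ is even, $m\equiv k\pmod2$, and so $m\leq k-2$. We first show that $k\geq5$. If $m=0$, then $n=1$ and $k=g$. If $g=3n-d_1$, then $d_1\mid g$, so $d_1=1$, contrary to $g\equiv1\pmod3$.

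For $g=4n-d_1-d_2$ we use the argument behind the classical Euler--Goldbach observation that $4xyz-x-y$ is never a square. The odd numbers $d_1,d_2$ are coprime, since a common divisor divides $g$, and their sum is divisible by $4$. As $g$ is a square, the Jacobi symbols $\bigl(\frac{-d_1}{d_2}\bigr)$ and $\bigl(\frac{-d_2}{d_1}\bigr)$ are both $1$. By quadratic reciprocity their product is $-1$, a contradiction.

Hence $g/n\geq k-(k-2)/3\geq4$, and equality is impossible because $n$ is odd. This proves the first assertion.

For $j\geq4$, the fourth row of the table gives $R(g)>3g/14$. Suppose that $g/n\leq14/3-\epsilon$ for some fixed $\epsilon>0$ and arbitrarily large $j$. Then $k=5$ and $m=3$. Order the numbers $n_i=n/d_i$ so that $3\leq n_1\leq n_2\leq n_3$. Since $\sum1/n_i\geq1/3+\epsilon$, we have $n_2\leq2/\epsilon$. Multiplying \eqref{eq:rep} by $n_1n_2$ shows that $d_3\mid n_1n_2g$, so $d_3\mid n_1n_2$. Thus $L=\lcm(n_1,n_2,d_3)$ is a bounded divisor of $n$, and
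\[g=Q\cdot\frac nL-d_3,\qquad\text{where }\ Q=5L-\frac L{n_1}-\frac L{n_2}>4L.\]
The number $Q$ is odd and bounded, so $g\equiv1\pmod Q$ for large $j$. Then $Q$ divides $1+d_3\leq1+L$, which is impossible.
\end{proof}

\end{document}
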